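\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Torus}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}

\title{Multi-chaos from Quasiperiodicity\\ without a Conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map of the two-dimensional torus is ``multi-chaotic'' when it has a dense trajectory, a dense set of periodic saddles and a dense set of periodic repellers. Das and Yorke proved that, for a class of maps with an expanding cone, this follows from the existence of one saddle, one repeller and one quasiperiodic curve. Their proof depends on a conjugacy to a skew product and on the smoothness of its fibers. We give a short proof of the full theorem that needs neither. Its main step is that every arc tangent to the cone has an iterate meeting any given arc transverse to the cone. A separate argument shows that one of the three cone conditions can be omitted.
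\end{abstract}

\section{Introduction}\label{sec:intro}

Periodic orbits with different numbers of unstable directions can be densely intermingled in a single transitive set. Das and Yorke \cite{DY} named this behavior multi-chaos and showed that a quasiperiodic curve can cause it. The purpose of this paper is to give a simpler proof of their theorem.

\textbf{Multi-chaos.} Let $F$ be a $C^1$ map of $\Torus=\R^2/\Z^2$ onto itself. A point $z$ of period $n$ is a \textbf{repeller} if both eigenvalues of $DF^n(z)$ lie outside the unit circle, and a \textbf{saddle} if one lies outside and one inside. For the whole torus, the definition in \cite{DY} reads as follows: $\Torus$ is \textbf{multi-chaotic} for $F$ if some forward trajectory is dense, the saddles are dense, and the repellers are dense.

\textbf{Quasiperiodicity.} A map is \textbf{quasiperiodic} on a simple closed curve $\Gamma$ if it sends $\Gamma$ onto itself and is topologically conjugate there to an irrational rotation. No smoothness is required of $\Gamma$. Write $F(z)=Mz+G(z)\bmod 1$, with $M$ an integer matrix and $G$ a $\Z^2$-periodic function. We keep the names that \cite{DY} gives to the hypotheses.

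\medskip
\noindent$(E_M)$: The eigenvalues of $M$ are $1$ and an integer $m$ with $|m|>1$.\\
$(E_{PR})$: There are a periodic saddle $P$ and a periodic repeller $R$.\\
$(E_{QuasiP})$: Some iterate of $F$ is quasiperiodic on a curve $\Gamma$.
\medskip

\textbf{An example.} Take $\rho$ irrational and $0<2\pi\epsilon<1$, and put
\[
F(x,y)=\bigl(3x,\ y+\rho\cos^2\pi x+\epsilon\sin^2\pi x\,\sin 2\pi y\bigr)\bmod 1 .
\]
The circle $x=0$ is rotated by $\rho$, the point $(\frac12,0)$ is a repeller, and $(\frac12,\frac12)$ is a saddle. The $y$-derivative of the second component lies between $0$ and $2$, so the cone hypothesis of Section \ref{sec:theorem} holds with $K=5/2$ and $\alpha$ large. By Theorem \ref{thm:main}, this map is multi-chaotic.

\textbf{Earlier work.} The robust coexistence of different unstable dimensions goes back to Abraham and Smale \cite{AS}. Further mechanisms are the blenders of Bonatti and D\'iaz \cite{BD} and the skew products of Gorodetski and Ilyashenko \cite{GI}. Homburg \cite{H} found an open class of topologically mixing skew products over expanding circle maps. Das \cite{D} studied how often such skew products have a quasiperiodic circle. Saiki, Takahasi and Yorke \cite{STY} gave piecewise linear maps with two dense families of periodic points.

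The only proof of Theorem \ref{thm:main} that we know is the original one. It starts from a semi-conjugacy of Franks and Boyland and builds a conjugacy from $F$ to a skew product over $x\mapsto mx$ (see also \cite{DY2}). It then uses a technique of Pugh, Shub and Wilkinson to show that the fibers are $C^1$. Since the conjugacy is only continuous, a further argument is needed to carry the cones into the new coordinates.

\textbf{What is simpler here.} All of those steps are removed. The fibers serve to supply arcs that stay transverse to the cone under backward iteration, and every arc transverse to the cone already has that property. We therefore need no invariant fibration, only the given curve $\Gamma$, and we can stay in linear coordinates. One crossing statement, Lemma \ref{lem:cross}(b), then replaces the separate density proofs for the two invariant manifolds of the saddle. The only results we quote from dynamics are the local stable manifold theorem and the Birkhoff--Smale theorem. The original proof relies on both as well.

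\textbf{What is borrowed.} Three ideas come from \cite{DY}. Expansion prevents an arc in the cone from joining two points of an invariant curve (Claim A there). The iterates of an open set spread along $\Gamma$ and then over the torus (Lemma 3.1 there). Under backward iteration, a transverse arc approaches $\Gamma$ faster than it shrinks (Claims 1b and 1c there). As in \cite{DY}, the periodic points come from homoclinic orbits. For repellers this is Marotto's snap-back construction \cite{Ma}, which we carry out directly.

\section{The theorem of Das and Yorke}\label{sec:theorem}

\textbf{The cone hypothesis.} Assume $(E_M)$. Choose linear coordinates $(x,y)$ on $\R^2$ whose $x$-axis and $y$-axis are the eigenlines of $M$ for $m$ and $1$ respectively. In the notation of \cite{DY}, these lines are $\R v_m^R$ and $(v_m^L)^\perp$. For a tangent vector $v=(a,b)$ at $z$, write $DF(z)v=(a',b')$.

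\medskip
\noindent$(E_{cone})$: There are $K>1$ and $\alpha>0$ such that, for all $z$ and all $v\neq0$,
\begin{itemize}
\item[(i)] if $|b|\le\alpha|a|$, then $|b'|<\alpha|a'|$;
\item[(ii)] if $|b|\le\alpha|a|$, then $|a'|>K|a|$;
\item[(iii)] if $|b|>\alpha|a|$, then $\|DF(z)v\|<K\|v\|$.
\end{itemize}

\begin{theorem}[Main theorem of \cite{DY}]\label{thm:main}
Suppose that a $C^1$ local diffeomorphism $F:\Torus\to\Torus$ satisfies $(E_M)$, $(E_{cone})$, $(E_{PR})$ and $(E_{QuasiP})$. Then the torus is multi-chaotic for $F$.
\end{theorem}

Section \ref{sec:main} contains the whole proof. The following supplement is proved in Section \ref{sec:extra} and is not needed for the theorem.

\begin{proposition}\label{prop:extra}
Theorem \ref{thm:main} remains true when condition (iii) is deleted from $(E_{cone})$.
\end{proposition}

\textbf{Homoclinic points and saddles.} We use the Birkhoff--Smale theorem in its textbook form, which concerns one-to-one maps.

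\begin{theorem}[{\cite[Theorem 6.5.5]{KH}}]\label{thm:BS}
Let $T$ be a $C^1$ embedding of an open subset $N$ of a surface into that surface. Let $z$ be a transverse homoclinic point of a fixed saddle of $T$, with its whole orbit in $N$. Then an iterate of $z$ belongs to the invariant set of a horseshoe for a power of $T$. In particular, $z$ is a limit of periodic saddles.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\textbf{Horizontal and steep arcs.} Rescale $x$ so that $\alpha=1$, leaving the norm unchanged. Call a nonzero vector $(a,b)$ \textbf{horizontal} if $|b|\le|a|$, and \textbf{steep} otherwise. By compactness, there are $\theta<1$ and $L>K$ such that
\begin{equation}\label{eq:cone}
|b'|\le\theta|a'|\quad\text{and}\quad|a'|\ge L|a|\qquad\text{for all horizontal }(a,b).
\end{equation}
A compact $C^1$ arc in $\R^2$ is horizontal, or steep, if all its tangent vectors are. A horizontal arc is a graph over an $x$-interval, whose length is its \textbf{width}. A steep arc is a graph over a $y$-interval, whose length is its \textbf{height}. We use the same letter for an arc and for its projection to $\Torus$.

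Since $F$ is a covering map, it is onto, and each of its lifts $f$ is a diffeomorphism of $\R^2$. For $n\ge1$ we have two rules.
\begin{itemize}
\item[(H)] If $\gamma$ is horizontal, then so is $f^n\gamma$. Its slopes lie in $[-\theta,\theta]$, and its width is at least $L^n$ times that of $\gamma$.
\item[(S)] If $J$ is steep, then so is $f^{-n}J$. Its height is at least $cK^{-n}$, where $c>0$ does not depend on $n$.
\end{itemize}
Rule (H) and the first half of (S) follow from \eqref{eq:cone}. The second half follows from (iii), because $|b|$ is comparable to the norm on steep vectors.

\textbf{Passing to an iterate.} We will use the cone hypothesis only through \eqref{eq:cone}, (H) and (S). These hold for $F^p$ with constants $K^p<L^p$, and multi-chaos for $F^p$ implies multi-chaos for $F$. So we may assume that $F$ is quasiperiodic on $\Gamma$, that it fixes $P$ and $R$, and that $\|DF(R)^{-1}\|<1/2$.

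\begin{lemma}\label{lem:curve}
There are a lift $f$ and a bounded continuous function $\varphi:\R\to\R$ whose graph $\tG=\{x=\varphi(y)\}$ is $f$-invariant and projects onto $\Gamma$. Put $d(x,y)=|x-\varphi(y)|$. Then:
\begin{itemize}
\item[(a)] every horizontal arc has an interior point whose $F$-orbit lands on $\Gamma$;
\item[(b)] $d(f^{-n}q)\le L^{-n}(|x|+\sup|\varphi|)$ for all $q=(x,y)$ and $n\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ so that $F$ acts as a rotation by $\rho$, and lift the parametrization to $\sigma:\R\to\R^2$. For a suitable lift $f$ and some integer vector $\nu$,
\[
f(\sigma(t))=\sigma(t+\rho),\qquad \sigma(t+1)=\sigma(t)+\nu .
\]
Since $f(z+\nu)=f(z)+M\nu$, these equations give $M\nu=\nu$. Thus $\nu$ lies on the $y$-axis, and $x$ is bounded on $\tG:=\sigma(\R)$.

No two points of $\tG$ have the same $y$-coordinate. Otherwise, by (H), the segment joining them would have iterates of unbounded width with endpoints on $\tG$. In particular $\tG$ is not a closed curve, so $\nu\ne0$. Hence $y\circ\sigma$ is a continuous bijection of $\R$, and $\tG$ is a graph as stated.

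The translates of $\tG$ by the multiples of an integer vector off the $y$-axis lie in evenly spaced vertical strips. Every sufficiently wide arc crosses one of these strips, and so meets a translate of $\tG$ at an interior point. With (H), this gives (a).

For (b), join $f^{-n}q$ to $\tG$ by a segment parallel to the $x$-axis. Its width is $d(f^{-n}q)$. Its image under $f^n$ joins $q$ to $\tG$, and so has width at most $|x|+\sup|\varphi|$. Now apply (H).
\end{proof}

\begin{lemma}\label{lem:cross}
\leavevmode
\begin{itemize}
\item[(a)] If $U\subset\Torus$ is open and nonempty, then $\bigcup_{n\ge1}F^n(U)=\Torus$.
\item[(b)] If $\gamma$ is a horizontal arc and $J$ is a steep arc, then some forward iterate of $\gamma$ meets $J$ in $\Torus$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The union is open and forward invariant, and it meets $\Gamma$ by Lemma \ref{lem:curve}(a). Under an irrational rotation the images of an interval cover the circle, so the union is a neighborhood of $\Gamma$. Let $q\in\R^2$. By Lemma \ref{lem:curve}(b), the union contains the projection of $f^{-n}q$ for large $n$. Hence it contains the projection of $q$.

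(b) Let $2h_n$ be the height of $J_n=f^{-n}J$, and let $q_n$ be the point of $J_n$ at mid-height. Since $f^nq_n\in J$, Lemma \ref{lem:curve}(b) gives $d(q_n)=O(L^{-n})$, while (S) gives $2h_n\ge cK^{-n}$. As $L>K$, we can fix $n$ with
\begin{equation}\label{eq:near}
d(q_n)<(1-\theta)h_n .
\end{equation}
Write $h=h_n$ and measure coordinates from $q_n$. Then $J_n$ is a graph $x=\psi(y)$, where $\psi$ maps $[-h,h]$ into itself.

By Lemma \ref{lem:curve}(a), the orbit of some interior point of $\gamma$ lands on $\Gamma$, and it then accumulates at every point of $\Gamma$. So by \eqref{eq:near} there are arbitrarily large $k$ for which an integer translate of $f^k\gamma$ passes through a lift $(x_0,y_0)$ of the $k$-th point of this orbit with
\[
|x_0|+|y_0|<(1-\theta)h .
\]
Apply (H) to the two parts into which the interior point divides $\gamma$. For large $k$, the translate contains a graph $y=g(x)$ over all of $[-h,h]$, and on that interval
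\[
|g(x)|\le|y_0|+\theta(|x_0|+h)<h .
\]
Thus $g\circ\psi$ maps $[-h,h]$ into itself and has a fixed point $y$. The point $(\psi(y),y)$ lies on both graphs. So $F^k\gamma$ meets $J_n$, and $F^{k+n}\gamma$ meets $J$.
\end{proof}

The theorem now follows from three claims. In each, $U$ is an arbitrary nonempty open subset of $\Torus$.

\medskip
\textbf{Claim 1: There is a dense trajectory.} By Lemma \ref{lem:cross}(a), the open set $\bigcup_{n\ge1}F^{-n}(U)$ is dense. Let $U$ run through a countable base. By Baire's theorem these sets have a common point, and its trajectory is dense.

\medskip
\textbf{Claim 2: $U$ contains a repeller.} On a small open disk $B$ centered at $R$, the map $F$ has an inverse branch $\beta$ with $\beta(R)=R$ and $\|D\beta\|\le1/2$. By Lemma \ref{lem:cross}(a), the set $V=B\cap F^{-j}(U)$ is nonempty for some $j$, and $R\in F^n(V)$ for some $n$. Hence $F^n$ has an inverse branch $\eta$ that maps a small closed disk $B'$ centered at $R$ into $V$.

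For large $k$, the map $\beta^k\circ\eta$ sends $B'$ into itself and has derivative of norm at most $1/2$. It is an inverse branch of $F^{n+k}$, so its fixed point $z$ is a periodic repeller. The orbit of $z$ contains $\eta(z)\in V$, and therefore visits $U$.

\medskip
\textbf{Claim 3: $U$ contains a saddle.} By \eqref{eq:cone}, $DF(P)$ maps the interval of slopes $[-1,1]$ into $[-\theta,\theta]$, so it fixes a slope there. That direction is expanded, so it is the unstable one. The stable direction is steep, since all horizontal vectors are expanded. We can therefore choose a horizontal arc $\gamma\subset W^u_{loc}(P)$ and a steep arc $J\subset W^s_{loc}(P)\setminus\{P\}$.

Apply Lemma \ref{lem:cross}(b) to $\gamma$ and a steep arc in $U$. It shows that some iterate of $\gamma$ has a subarc in $U$. Apply it again to this subarc and $J$. We obtain an orbit $(z_i)_{i\in\Z}$ that passes through $\gamma$, then $U$, then $J$, and tends to $P$ in both time directions. Number it so that $z_0\in U$.

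Since $F$ maps $W^s_{loc}(P)\setminus\{P\}$ into itself, no $z_i$ equals $P$. As $z_i\to P$, the $z_i$ are then distinct. So $F$ is one-to-one on the compact set $\{P\}\cup\{z_i:i\in\Z\}$. Being a local diffeomorphism, it is an embedding on some neighborhood $N$ of that set. The point $z_0$ is homoclinic for $F|_N$. It is transverse because the iterates of $\gamma$ are horizontal and $J$ is steep. By Theorem \ref{thm:BS}, $U$ contains a periodic saddle.

\medskip
Claims 1--3 prove Theorem \ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:extra}}\label{sec:extra}

Condition (iii) entered only through the height bound in (S), and that bound was used only to find an $n$ satisfying \eqref{eq:near}. We now find such an $n$ from (i) and (ii). The tool is the quadratic form $Q(a,b)=a^2-b^2$ of the cone. Measuring growth by such a form is a standard device; see Wojtkowski \cite{W}.

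\textbf{Step 1: Growth of $Q$.} Let $A=DF(z)$. In the coordinates $s=a+b$ and $t=a-b$ we have $Q=st$, and (i) says that one of the matrices $\pm A$ has positive entries $A_{ij}$. With $\mu=\min(A_{11}A_{22},A_{12}A_{21})$,
\[
Q(Av)-|\det A|\,Q(v)=A_{11}A_{21}\,s^2+2\mu\,st+A_{12}A_{22}\,t^2 .
\]
Since $\det A\ne0$, we have $\mu^2<A_{11}A_{22}A_{12}A_{21}$, so the right side is positive definite. By compactness there is $\lambda>1$, independent of $z$, such that
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(Av)&\ge\lambda\,|\det A|\,Q(v)&&\text{if $v$ is horizontal},\\
|Q(Av)|&\le|\det A|\,|Q(v)|&&\text{if $Av$ is steep}.
\end{aligned}
\end{equation}

\textbf{Step 2: Comparing Jacobians.} Suppose that \eqref{eq:near} fails for every $n$. Then $h_n=O(L^{-n})$, by Lemma \ref{lem:curve}(b). Let $I_n$ be the segment parallel to the $x$-axis from $q_n$ to $\tG$. The arc $f^nI_n$ joins $J$ to $\tG$, so its width is at most a constant $C$. By (H), for $0\le i\le n$ the connected set
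\[
f^i(J_n\cup I_n)=J_{n-i}\cup f^iI_n
\]
has diameter at most $C'L^{i-n}$, with $C'$ independent of $i$ and $n$.

Let $\Delta_n^+$ and $\Delta_n^-$ be the maximum and minimum of $|\det Df^n|$ on $J_n\cup I_n$. Let $\omega$ be the modulus of continuity of the periodic function $\log|\det Df|$. The chain rule gives
\[
\log(\Delta_n^+/\Delta_n^-)\le\sum_{j=1}^n\omega(C'L^{-j})=o(n).
\]

\textbf{Step 3: The contradiction.} For an arc, let $\ell$ be the integral of $\sqrt{|Q|}$ over its tangent vectors. This is at most the width for a horizontal arc, and at most the height for a steep arc. Also $\ell(I_n)=d(q_n)$ and $\ell(J)>0$. From \eqref{eq:Q},
\[
d(q_n)\sqrt{\lambda^n\Delta_n^-}\le\ell(f^nI_n)\le C,
\qquad
\ell(J)=\ell(f^nJ_n)\le2h_n\sqrt{\Delta_n^+}.
\]
Therefore
\[
\frac{d(q_n)}{h_n}\le\frac{2C}{\ell(J)}\sqrt{\lambda^{-n}\Delta_n^+/\Delta_n^-}\longrightarrow0 .
\]
So \eqref{eq:near} holds for large $n$, contrary to our supposition. The rest of Section \ref{sec:main} applies unchanged. \qed

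\end{document}
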